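\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hop}{\mathrm{hop}}
\newcommand{\sw}{\mathrm{swing}}

\title{Simplifying triangulations in a nearly linear number of moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a triangulation with $\zeta$ edges which meets a curve $\iota$ times can be simplified by $O(\zeta\log^2\zeta\,\log\iota)$ flips and powers of Dehn twists about short curves. The same bound holds for connecting two triangulations, where the best previous bound was cubic in $\zeta$. The coefficient of $\log\iota$ is optimal up to a factor of $\log^3\zeta$.
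\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 57K20

\section{Introduction}

Fix a connected, oriented, punctured surface $S$ whose ideal triangulations have $\zeta=-3\chi(S)\geq 3$ edges. A triangulation $\T$ is \emph{$\gamma$--simple}, for a curve $\gamma$, if $\iota(\gamma,\T)\leq 2\zeta$. Many questions about $\gamma$ become easy on such a triangulation, so we would like to reach one quickly.

Bell \cite[Theorem~3.7]{Bell} proved that if $\iota(\gamma,\T)>D$ then a flip, or a power of a Dehn twist about a short curve, removes at least a fraction $1/D$ of the intersections. Hence $O(D\log\iota(\gamma,\T))$ such operations suffice. His constant $D$ is doubly exponential in $\zeta$. We show that, in this count, $D$ can be replaced by a nearly linear function of $\zeta$. Throughout, the constants implied by $O(\cdot)$ are universal.

A \emph{move} on a triangulation $\T$ is either:
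\begin{itemize}
\item a flip, or
\item the replacement of $\T$ by $T_\delta^k(\T)$, where $\delta$ meets each edge of $\T$ at most twice. We call $k$ the \emph{exponent} of the move.
\end{itemize}

\begin{mainthm}
Let $\gamma$ be a curve with $\iota:=\iota(\gamma,\T)\geq 2$. Then $\T$ can be made $\gamma$--simple by $O(\zeta\log^2\zeta\,\log\iota)$ moves, with exponents satisfying $|k|\leq\iota$.
\end{mainthm}

The same bound holds for connecting two triangulations that meet $\iota$ times (Theorem~\ref{thm:arcs}). The closest earlier result is due to Lackenby and Yazdi \cite{LY}. They connect two triangulations by $O(\zeta^3\log\iota)$ flips and twist powers, with $|k|\leq\iota$ and with twisting curves that meet each edge at most three times, and they also give a version for curves. They further show that their sequence can be computed in polynomial time, whereas we only count moves. No bound of the form $o(\zeta/\log\zeta)\log\iota$ is possible (Proposition~\ref{prop:lower}).

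The intersection number need not decrease monotonically along our sequence. For the monotone, one-move statement of \cite{Bell} we show separately that $D=\zeta(40\zeta)^\zeta$ suffices (Theorem~\ref{thm:single}).

The proof of Theorem~\ref{thm:main} has two parts. In Section~\ref{sec:flips} we allow extra vertices, and then it is easy to halve the largest intersection number of an edge. The extra vertices are removed by collapsing a forest, but each halving needs a different forest. Changing the forest one edge at a time would use quadratically many flips. The main new ingredient, in Section~\ref{sec:twists}, is a way of changing it using $O(\zeta\log^2\zeta)$ moves.

We draw on several earlier ideas:
\begin{itemize}
\item unwinding a whole spiral at once, as in Agol, Hass and Thurston \cite{AHT}, Dynnikov and Wiest \cite{DW}, and Erickson and Nayyeri \cite{EN},
\item flipping edges of maximal weight, as in Agol \cite{Agol} and Disarlo and Parlier \cite{DP},
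\item following a train track by spines that differ by edge swaps \cite{LP,LY},
\item Birman's expression of a push around a loop by Dehn twists \cite[Section~4.2]{FM}, and
\item halving a list of changes to a spanning tree and discarding what each half leaves fixed, as in Eppstein \cite{Eppstein}.
\end{itemize}

\section{Flips}
\label{sec:flips}

We regard the punctures as marked points of a closed surface $\bar S$. An \emph{extended triangulation} $\U$ is an ideal triangulation of $\bar S-V$, where $V$ is a finite set containing the punctures. Curves are simple, essential and non-peripheral, except that we allow twists about trivial and peripheral curves. These have no effect on triangulations.

\subsection{Shadows}

A \emph{rooted forest} of $\U$ is a spanning forest $A$ in which each tree contains exactly one puncture, its \emph{root}. Delete the edges dual to $A$ from the trivalent graph dual to $\U$. Each face of what remains is a disc with one puncture. So, after pruning leaves and suppressing vertices of degree two, this graph is dual to a triangulation $\U/A$ of $S$. We call $\U/A$ a \emph{shadow} of $\U$.

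Equivalently, $\U/A$ is obtained by collapsing each tree to its root and discarding trivial and repeated arcs. Thus each of its edges is homotopic to a path with three parts: a simple path in $A$ from a root, an edge of $\U-A$, and a simple path in $A$ to a root.

Two extended triangulations are \emph{adjacent} if they have the same vertices and their common edges cut the surface into polygons without interior vertices.

\begin{lemma}
\label{lem:adjacent}
Adjacent extended triangulations with $n$ edges have shadows that differ by $O(n)$ flips.
\end{lemma}

\begin{proof}
The common edges form a connected spanning graph and so contain a rooted forest $A$. Two triangulations of an $\ell$--gon differ by at most $2\ell$ flips, as each can be flipped to the same fan. So $O(n)$ flips of edges outside $A$ connect the extended triangulations. Each is a Whitehead move on the dual graph, and so changes the shadow by at most one flip.
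\end{proof}

\begin{lemma}
\label{lem:short}
Suppose that a normal multicurve $\mu$ meets each edge of $\U$ at most once. Then:
\begin{enumerate}
\item the vertices and edges of $\U$ contained in any one region of $\bar S-\mu$ form a connected graph, and
\item there is a shadow of $\U$ each edge of which meets each component of $\mu$ at most twice.
\end{enumerate}
\end{lemma}

\begin{proof}
A triangle contains at most one arc of $\mu$, which separates a corner from a side. So each region deformation retracts to the subcomplex that it contains, proving (1).

Choose a rooted forest in each region that contains a puncture and a spanning tree in each other region. Extend their union to a rooted forest $A$. A component $c$ of $\mu$ crosses at most one edge of $A$, since otherwise $A$ would contain a cycle or join two roots. For the same reason, if $c$ does cross $A$ then the regions on its two sides are distinct. In this case all vertices of the region $R$ on the side nearer the root reach their roots without crossing $c$.

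So each of the three parts of an edge of $\U/A$ crosses $c$ at most once. They cannot all do so, for then the middle part would have an endpoint in $R$.
\end{proof}

\subsection{Halving}

Let $\mu$ be a normal multicurve in $\bar S-V$ with pairwise non-isotopic components. The \emph{weight} of an edge $e$ is $w(e):=\iota(\mu,e)$. Suppose that $e$ is the diagonal of a square with sides $a,b,c,d$ in cyclic order, and that it separates $a,b$ from $c,d$. By \cite[Proposition~2.1]{Bell} the other diagonal $f$ has weight
\begin{equation}
\label{eq:flip}
w(f)=\max\{w(a)+w(c),\,w(b)+w(d)\}-w(e).
\end{equation}
We say that $\U$ \emph{tracks} $\mu$ if, in every triangle, the weight of some side is the sum of the weights of the other two.

\begin{lemma}
\label{lem:halve}
Suppose that $\U$ tracks $\mu$ with maximal weight $E\geq2$. Then there is an extended triangulation $\U'$ with the same vertices, and a product of twists $\phi=\prod T_{c_i}^{k_i}$, such that:
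\begin{enumerate}
\item $\U'$ tracks $\mu$ with maximal weight at most $E/2$,
\item $\U'$ contains every edge of $\U$ of weight at most $E/2$,
\item the $c_i$ are disjoint, their union meets each edge of $\U$ at most once, and $|k_i|=O(E)$, and
\item some extended triangulation is adjacent to both $\phi(\U)$ and $\U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a triangulation that tracks $\mu$ and an edge $e$ of maximal weight $M\geq2$. In each triangle containing $e$ the other two sides have total weight $M$. If $e$ were not flippable then the loop around it would have weight zero and $\mu$ would have a peripheral component. So $e$ is flippable. By symmetry assume that the first term attains the maximum in \eqref{eq:flip}. Then
\[ w(f)=w(a)-w(d)=w(c)-w(b), \]
so the flipped triangulation also tracks $\mu$. Moreover $w(f)<M$ unless both triangles containing $e$ have weights $(M,M,0)$. This cannot happen for every edge of weight $M$, since $\mu$ would then have $M$ parallel components. We may therefore keep flipping edges of maximal weight, decreasing the total weight each time, until all weights are at most $E/2$. The result $\U'$ satisfies (1) and (2).

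Let $L$ be the set of edges of $\U$ of weight at most $E/2$. As $\U$ tracks $\mu$, every triangle has a side in $L$. So each piece obtained by cutting along $L$ is a path or a cycle of triangles. A path is a polygon. A cycle cannot surround a vertex, because $\mu$ would cut off every corner at that vertex and so have a peripheral component. Hence the cycles are annuli with vertices on both boundary circles. Let the $c_i$ be their cores.

In the $i$th annulus choose edges $a_i$ of $\U$ and $b_i$ of $\U'$ joining the two boundary circles. Choose $k_i$ so that $T_{c_i}^{k_i}(a_i)$ does not cross $b_i$. If an arc of $\mu$ joins the two boundary circles then it meets each of $a_i$ and $b_i$ at most $E$ times, and so $|k_i|=O(E)$. Otherwise $\iota(\mu,c_i)=0$. Then twisting $\U'$ about $c_i$ preserves (1) and (2), so we may arrange that $k_i=0$. This gives (3). Any extended triangulation on $V$ containing $L$ and all of the $\phi(a_i)$ and $b_i$ gives (4).
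\end{proof}

\section{Twists}
\label{sec:twists}

It remains to move quickly between two shadows of one extended triangulation. We do this using dual graphs. As the argument is an induction over subsurfaces, we work on surfaces with boundary.

\subsection{Spines}

Let $X$ be a connected, oriented surface of finite type, possibly punctured, with one boundary circle and a base point on it. A \emph{spine} of $X$ is an embedded graph $\Gamma$, with degrees at most three, such that:
\begin{itemize}
\item $\Gamma$ meets $\partial X$ only at the base point, which is a leaf, and
\item $\Gamma$ cuts $X$ into one disc adjacent to $\partial X$, the \emph{outer face}, and some once-punctured discs.
\end{itemize}
The edge at the base point is the \emph{tail}. The boundary of the outer face consists of $\partial X$ and an oriented path in $\Gamma$, which we call the \emph{walk}. It will be important that the walk is parametrised by an interval and not by a circle. We identify spines that differ by isotopy relative to $\partial X$, by subdivision, or by adding and pruning leaves, always keeping a tail.

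A curve is \emph{allowed} for $\Gamma$ if it is isotopic to a boundary component of a regular neighbourhood of a subgraph that misses the base point. A \emph{step} is a Whitehead move, which we also call a flip, or a single twist $T_\delta^{\pm1}$ about an allowed curve. Let $d(\Gamma,\Gamma')$ be the least number of steps from $\Gamma$ to $\Gamma'$. We use the following facts freely.
\begin{itemize}
\item If $\phi_1,\ldots,\phi_r$ are single twists about curves allowed for $\Gamma$ then $\Gamma$, $\phi_1(\Gamma)$, $\phi_1\phi_2(\Gamma),\ldots$ is a sequence of steps. So $d(\Gamma,\phi_1\cdots\phi_r(\Gamma))\leq r$.
\item Replacing a tree in a disc by another with the same $\ell$ leaves on the boundary takes $O(\ell)$ flips.
\item Sliding the end of an edge along the boundary of a face, past $\ell$ vertices, takes at most $\ell$ flips.
\item Suppose that adding an edge $f$ to $\Gamma$ creates an unpunctured disc face with $\ell$ sides, disjoint from $\partial X$, in whose boundary the edge $e\neq f$ appears exactly once. Then we can \emph{exchange} $e$ for $f$ in $O(\ell)$ flips, by sliding the ends of $e$ around this disc to those of $f$.
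\end{itemize}

Suppose that $X$ is $S$ with a neighbourhood of one puncture removed. Then a spine of $X$, without its tail, is dual to a triangulation of $S$. An allowed curve runs along each edge of the spine at most twice. So each step changes the triangulation by at most one move, and any twist has exponent $\pm1$.

\subsection{Holes}

\begin{definition}
A \emph{hole} of $\Gamma$ is a subsurface $H$ of the interior of $X$, with connected boundary, such that $\partial H$ meets $\Gamma$ in a single point, this point lies on the walk, and $\Gamma\cap H$ is a spine of $H$. The edge through this point is the \emph{stem} of $H$ and its end outside $H$ is the \emph{foot}. We write $|H|$ for the number of edges that meet $H$.
\end{definition}

Let $\Lambda$ be $\Gamma$ without $\Gamma\cap H$ and the stem. This is a spine of the surface obtained by replacing $H$ with a disc. We can \emph{slide} the foot along the walk of $\Lambda$, dragging the stem behind it. As the walk is an interval, the result depends only on where the foot stops. Let $R_H(\Gamma)$ be the result of sliding the foot to the start of the walk, on the tail.

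Now suppose that the foot lies inside an edge $e$ of $\Lambda$ which the walk traverses twice. It cuts $e$ into $e_1$ and $e_2$, where the walk meets $e_1$ first. We define two new spines, shown in Figure~\ref{fig:hop}:
\begin{itemize}
\item $\Gamma^{\hop}$ is obtained by sliding the foot along the walk to the opposite side of $e$, and
\item $\Gamma^{\sw}$ is obtained by sliding the end of $e_2$ along the stem, once around $H$, and back along the other side of the stem.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.95]
\foreach \x in {0,4,8}{
\begin{scope}[xshift=\x cm]
\draw[gray] (0,0) circle (1.6);
\draw[gray] (-0.7,0.2) circle (0.25);
\draw[gray] (0.7,0.2) circle (0.25);
\node at (-0.7,0.2) {\scriptsize $C$};
\node at (0.7,0.2) {\scriptsize $H$};
\node at (0,1.35) {\scriptsize $C_0$};
\draw (0,-0.8) -- (0,-1.6);
\end{scope}}
\draw (0,-0.8) to[out=135,in=270] (-0.7,-0.05);
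\draw[red] (0,-0.8) to[out=45,in=270] (0.7,-0.05);
\node at (-0.22,-1.2) {\scriptsize $e_1$};
\node at (-0.7,-0.6) {\scriptsize $e_2$};
\node at (0,-2) {$\Gamma$};
\begin{scope}[xshift=4cm]
\draw (0,-0.8) to[out=135,in=270] (-0.7,-0.05);
\draw[red] (0.7,-0.05) to[out=270,in=270] (0.1,0.1) to[out=90,in=0] (-0.6,0.75) to[out=180,in=90] (-1.25,0.1) to[out=270,in=190] (0,-0.8);
\node at (0,-2) {$\Gamma^{\hop}$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw[red] (0,-0.8) to[out=45,in=270] (0.7,-0.05);
\draw (-0.7,-0.05) to[out=270,in=270] (-0.1,0.1) to[out=90,in=180] (0.6,0.75) to[out=0,in=90] (1.25,0.1) to[out=270,in=350] (0,-0.8);
\node at (0,-2) {$\Gamma^{\sw}$};
\end{scope}
\end{tikzpicture}
\caption{The three spines inside the pair of pants $\Pi$. The stem is red.}
\label{fig:hop}
\end{figure}

Remove from $X$ a regular neighbourhood of $\partial X\cup H\cup(\Lambda-e)$, where edges are taken to be open, and let $\Pi$ be the component containing the foot. It is obtained from a disc by gluing two sides and removing $H$, so it is a pair of pants. Its boundary curves are $\partial H$, a curve $C$ that follows the walk between its two passages along $e$, and a curve $C_0$ that follows the rest of the walk and $\partial X$.

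All three spines agree outside $\Pi$ and meet $\Pi$ in a tripod. The curves $\partial H$ and $C$ are allowed for each of them. So is $C_0$, as we see by deleting the leg $e_1$.

\begin{lemma}
\label{lem:pants}
We have $\Gamma^{\sw}=\phi(\Gamma^{\hop})$, where $\phi$ is a product of $O(1)$ single twists about $\partial H$, $C$ and $C_0$.
\end{lemma}

\begin{proof}
Both operations keep the endpoints of the tripod and reverse the cyclic order of its legs. Each tripod cuts $\Pi$ into a disc, so some homeomorphism of $\Pi$ fixing $\partial\Pi$ takes one of the new tripods to the other. This is isotopic to a product of twists about the boundary curves \cite[Section~3.6]{FM}. Up to homeomorphism the configuration is always that of Figure~\ref{fig:hop}, so the number of twists is a universal constant.
\end{proof}

This has two consequences. The first lets us slide a small hole a long way.

\begin{lemma}
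\label{lem:slide}
Suppose that the foot is joined to a point $x$ by a path of $\ell\geq1$ edges of $\Lambda$, each traversed twice by the walk. Then sliding the foot to any position of the walk lying over $x$ takes $O(\ell|H|)$ steps.
\end{lemma}

\begin{proof}
A swing takes $O(|H|)$ flips, so by Lemma~\ref{lem:pants} a hop takes $O(|H|)$ steps. Move the foot along the path. Before each vertex hop, if necessary, to the side from which one flip slides the foot onto the next edge. Hop once more at the end if necessary. Each of these operations is a slide along the walk, so their composition is the required slide.
\end{proof}

The second lets us push an edge across a hole of any size, provided that we keep its foot on the tail.

\begin{lemma}
\label{lem:push}
We have $d(R_H(\Gamma),R_H(\Gamma'))=O(1)$ if either:
\begin{enumerate}
\item $\Gamma'=\Gamma^{\sw}$ and $e$ is not the tail, or
\item $\Gamma'$ is obtained by replacing the stem by another arc from the same point of $\partial H$ to the walk of $\Lambda$, whose interior is disjoint from $\Gamma\cup H$.
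\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $R_H(\Gamma^{\hop})=R_H(\Gamma)$, Lemma~\ref{lem:pants} gives $R_H(\Gamma')=\phi(R_H(\Gamma))$. The curves $\partial H$ and $C$ are allowed for $R_H(\Gamma)$, so it suffices to write $T_{C_0}$ as a bounded product of twists about such curves.

Define $Q\supset\Pi$ in the same way as $\Pi$, but deleting both $e$ and the tail from $\Lambda$. This is a sphere with four boundary curves: $\partial X$, $\partial H$, $C$ and a fourth curve $C^*$. In $R_H(\Gamma)$ the curve $C^*$ is joined to $\partial X$ by the tail, to $C$ by $e$, and to $\partial H$ by part of the tail followed by the stem. After a small perturbation these three arcs are disjoint. Each, together with the two boundary curves that it joins, is surrounded by a curve in $Q$. The first of these curves is $C_0$; call the others $C_1$ and $C_2$.

These three curves pairwise meet twice. By the lantern relation \cite[Proposition~5.1]{FM}, the product of their twists, in a suitable order, equals the product of the four boundary twists of $Q$. Now $C_1$, $C_2$ and all four boundary curves are allowed for $R_H(\Gamma)$, as they bound neighbourhoods of subgraphs that omit the part of the tail between the foot and the base point. Hence $T_{C_0}$ is a product of six single twists about allowed curves.

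(2) The two stems cross the annulus obtained by removing $H$ from the outer face of $\Lambda$, and have disjoint interiors. Each foot slides less than one full turn to reach the start of the walk. So the results differ by at most one twist about $\partial H$.
\end{proof}

\subsection{Parking}

A \emph{pair} of \emph{size} $n$ consists of two spines $\Gamma,\Gamma'$, with the same vertices and tail, whose union is an embedded graph $G$ with $n$ edges and degrees at most three. Its \emph{difference} is the number of edges of $\Gamma-\Gamma'$. By Euler characteristic this is also the number of edges of $\Gamma'-\Gamma$. If we subdivide an edge that is missing from one spine then we add half of it to that spine as a leaf. A \emph{common hole} is a hole of both spines in which they agree and for which they have the same stem.

The next proposition allows us to forget common holes. The idea is to collect them into one bundle beside $\partial X$, using the same route for both spines.

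\begin{proposition}
\label{prop:park}
Let $\Gamma,\Gamma'$ be a pair of size $n\geq2$, and let $H_1,\ldots,H_r$ be disjoint common holes that together contain every puncture of $X$. Let $Y$ be the surface obtained by replacing each $H_i$ with a disc. Let $\Lambda,\Lambda'$ be the pair on $Y$ obtained by deleting the holes and their stems. Then
\[ d(\Gamma,\Gamma')\leq d(\Lambda,\Lambda')+O(n\log n). \]
\end{proposition}

\begin{proof}
By subdividing, assume that the tail is not a stem. As $Y$ has no punctures, the walk of either spine traverses each of its edges outside the holes twice.

\emph{The route.} Choose a spanning tree of the part of $G$ outside the holes. It contains the tail and the stems. Let $\beta$ be an embedded arc that starts beside the tail, travels once around this tree in the same sense as a walk, and ends on the tail. It misses the holes, crosses each stem once, just outside its hole, and crosses every other edge of $G$ at most twice. It arrives at each stem on the side along which the walk approaches the hole.

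The next two stages are applied to $\Gamma$ and to $\Gamma'$ separately. We describe them for $\Gamma$.

\emph{Balancing.} Let $\Delta$ be a thin disc neighbourhood of a spanning tree of $\Lambda$ minus its tail. Then $\beta$ meets $\partial\Delta$ in $O(n)$ points. Choose a collar of $\partial\Delta$ in $\Delta$ which $\beta$ meets in radial segments. Replace $\Gamma\cap\Delta$ by a binary tree of depth $O(\log n)$ with the same endpoints on $\partial\Delta$. Draw it in the collar level by level, so that each radial segment crosses at most one edge from each level.

This changes $\Gamma$ and $\Lambda$ by $O(n)$ flips; call the results $\Gamma_*$ and $\Lambda_*$. The graph $\Lambda_*$ has diameter $O(\log n)$. The arc $\beta$ meets $\Gamma_*$ in points $z_1,\ldots,z_m$, listed in order, where $m=O(n\log n)$ and only $z_m$ lies on the tail.

\emph{Collecting.} Define $\Gamma_j$ by adding to $\Gamma_*$ the part of $\beta$ up to $z_j$ and then doing the following for $i=1,\ldots,j-1$ in turn.
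\begin{itemize}
\item If $z_i$ lies on a stem, delete the part of the stem between $z_i$ and its foot. The hole now hangs from $\beta$.
\item Otherwise, push the edge through $z_i$ backwards off $\beta$. That is, reroute it closely around the part of $\beta$ before $z_i$ and the holes hanging from that part.
\end{itemize}
Let $B_j$ be a thin regular neighbourhood of $\beta$, up to just before $z_j$, together with the holes hanging from it. The two cases below show inductively that $\Gamma_j$ is a spine and that $B_j$ is a hole of it with foot $z_j$. Put $R_j:=R_{B_j}(\Gamma_j)$. Our sequence of steps will pass through the $R_j$. As $\Gamma_1$ is $\Gamma_*$ with an extra leaf, $R_1=\Gamma_*$. Now let $j<m$.

Suppose that $z_j$ is not on a stem. Swinging the edge through $z_j$ around $B_j$ pushes it backwards off $\beta$. Replacing the stem of $B_j$ by the arc of $\beta$ that leads to $z_{j+1}$ then gives $\Gamma_{j+1}$. By the two parts of Lemma~\ref{lem:push}, $d(R_j,R_{j+1})=O(1)$.

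Suppose instead that $z_j$ is on the stem of $H_i$. In $\Gamma_j$, the holes $B_j$ and $H_i$ and the arc joining them through $z_j$ together form a hole $B$. Its stem is the rest of the stem of $H_i$. The foot of $B_j$ comes immediately before $H_i$ on the walk. So in $R_j$ the stem of $B_j$ runs from beside $H_i$, parallel to the walk, back to its start. Slide the foot of $H_i$ back along the walk until it meets the foot of $B_j$. By Lemma~\ref{lem:slide} and the diameter bound, this takes $O(|H_i|\log n)$ steps. The two stems are now parallel. Sliding one along the other merges them, using $O(1)$ flips, and gives $R_B(\Gamma_j)$. Finally, $\Gamma_{j+1}$ is obtained from $\Gamma_j$ by replacing the stem of $B$ by the next arc of $\beta$. By Lemma~\ref{lem:push}(2), $d(R_j,R_{j+1})=O(|H_i|\log n)$.

The part of $R_m$ outside $B_m$ has $O(n)$ edges, so sliding the foot along the walk takes $R_m$ to $\Gamma_m$ in $O(n)$ flips. Since $\sum|H_i|=O(n)$, we conclude that
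\[ d(\Gamma,\Gamma_m)=O(n\log n). \]

\emph{Comparing.} Let $\Lambda'_*$ and $\Gamma'_{m'}$ be the corresponding spines for $\Gamma'$. Let $\tau$ be the part of the tail from the base point to the end of $\beta$. Let $Y'$ be the complement in $X$ of a thin open neighbourhood of $\partial X\cup\tau\cup\beta\cup\bigcup H_i$. Then $Y'$ is a hole of both $\Gamma_m$ and $\Gamma'_{m'}$, and these spines agree outside it. A step in $Y'$ is also a step in $X$.

Viewed inside $Y$, the complement of $Y'$ is a collar of $\partial Y$. So extending along the tail identifies spines of $Y'$ with spines of $Y$, preserving $d$. In $Y$, pushing an edge off $\beta$ is an isotopy. Hence this identification takes $\Gamma_m\cap Y'$ to $\Lambda_*$ and $\Gamma'_{m'}\cap Y'$ to $\Lambda'_*$. Therefore
\[ d(\Gamma_m,\Gamma'_{m'})\leq d(\Lambda_*,\Lambda'_*)\leq d(\Lambda,\Lambda')+O(n). \qedhere \]
\end{proof}

\subsection{Exchanges}

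Parking reduces the size of a pair until it is comparable to the difference.

\begin{lemma}
\label{lem:reduce}
Let $\Gamma,\Gamma'$ be a pair on an unpunctured surface, of size $n\geq2$ and difference at most $q$, where $q\geq1$. Then there is a pair $\Lambda,\Lambda'$ on an unpunctured surface, of size at most $9q$ and difference at most $q$, with $d(\Gamma,\Gamma')\leq d(\Lambda,\Lambda')+O(n\log n)$.
\end{lemma}

\begin{proof}
A regular neighbourhood of $\Gamma$ minus its tail and base point has one boundary circle, and deleting an edge adds at most one. So the neighbourhood of $\Gamma\cap\Gamma'$ minus the tail and base point has at most $q+1$. If a component has more than one, then some edge has different circles on its two sides, and deleting this edge merges them. After at most $q$ deletions we obtain a graph $\Theta$, each component of which has a neighbourhood with connected boundary. Apart from the tail, at most $3q$ edges of $G=\Gamma\cup\Gamma'$ lie outside $\Theta$.

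Let $K$ be a component of $\Theta$ that is not a tree. Attach a new leaf edge to $K$, in both spines, and slide its end once around the boundary of $K$. Whenever it meets the end of an edge of $G-K$, slide that end onto it and carry it along. At the finish these ends have been gathered into a tree which is joined to $K$ by a single edge. So a neighbourhood of $K$ is a common hole. Each elementary slide is a Whitehead move of $G$ on an edge common to both spines, so we still have a pair with the same difference. Doing this for every such $K$ changes each spine by $O(n)$ flips.

Apply Proposition~\ref{prop:park} to these holes. The union of the resulting pair consists of a forest, the tail and at most $3q$ further edges. So its first Betti number is at most $3q$. Repeatedly prune leaves and suppress vertices of degree two. When two edges are merged, put the new edge in a spine exactly when both of the old ones were in it, and discard it if it lies in neither spine. This changes the spines only by leaves and subdivisions, and does not increase the difference. At the end either only the tail remains or every vertex but the base point is trivalent. In both cases there are at most $9q$ edges.
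\end{proof}

\begin{proposition}
\label{prop:pair}
Every pair $\Gamma,\Gamma'$ of size $n\geq2$ satisfies $d(\Gamma,\Gamma')=O(n\log^2 n)$.
\end{proposition}

\begin{proof}
Let $F(q)$ be the supremum of $d$ over pairs on unpunctured surfaces of size at most $9q$ and difference at most $q$. A pair of difference one is related by an exchange, so $F(1)=O(1)$.

On an unpunctured surface, a spanning subgraph of $G$ is a spine exactly when the omitted edges form a spanning tree of the graph dual to $G$. Consider a pair of size at most $18q$ and difference at most $2q$. By the exchange property of spanning trees, $G$ contains a spine whose difference from each member of the pair is at most $q$. Applying Lemma~\ref{lem:reduce} to the two resulting pairs gives
\[ F(2q)\leq 2F(q)+O(q\log 2q). \]
Hence $F(q)=O(q\log^2 2q)$, which proves the unpunctured case.

If $X$ has punctures then add to $G$ a small loop around each one, joined by a stem to a new vertex on the boundary of its face. Add these stems to both spines as leaves. While some loop is missing from $\Gamma$, the face of $\Gamma$ containing some missing loop shares an edge with the outer face, because $X$ is connected. Exchange this edge for the loop. The cost is linear in the length of that face, and the other punctured faces do not change. So after $O(n)$ flips $\Gamma$ contains all of the loops, and likewise for $\Gamma'$. Neighbourhoods of the punctured monogons are now common holes, and Proposition~\ref{prop:park} reduces us to the unpunctured case.
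\end{proof}

\begin{corollary}
\label{cor:shadows}
Any two shadows of an extended triangulation with $n$ edges differ by $O(n\log^2 n)$ moves, with exponents $\pm1$.
\end{corollary}

\begin{proof}
Remove a neighbourhood of one puncture and add a tail to the dual graph in the corresponding face. Deleting the edges dual to each of the two rooted forests gives a pair of size $O(n)$.
\end{proof}

\begin{corollary}
\label{cor:rounds}
Suppose that $\U$ has $n$ edges and tracks $\mu$ with maximal weight $E\geq1$. Then there is an extended triangulation $\U^\dagger$ with the same vertices, in which every edge has weight at most one, and which contains every edge of $\U$ of weight at most one. Moreover, any shadow of $\U$ can be taken to any shadow of $\U^\dagger$ by $O(n\log^2 n\,\log 2E)$ moves, with exponents $O(E)$.
\end{corollary}

\begin{proof}
We obtain $\U^\dagger$ by applying Lemma~\ref{lem:halve} at most $\log_2E$ times. Consider one application. By Corollary~\ref{cor:shadows} we may move to the shadow that Lemma~\ref{lem:short} provides for $\bigcup c_i$. The $c_i$ are disjoint, so twisting about one of them does not change the intersection numbers of any of them with the edges. Thus at most $n$ moves, with exponents $O(E)$, produce a shadow of $\phi(\U)$. Two applications each of Corollary~\ref{cor:shadows} and Lemma~\ref{lem:adjacent} then produce a shadow of $\U'$. After the last round we use Corollary~\ref{cor:shadows} once more.
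\end{proof}

The main theorem follows.

\begin{theorem}
\label{thm:main}
Let $\gamma$ be a curve with $\iota:=\iota(\gamma,\T)\geq 2$. Then $\T$ can be made $\gamma$--simple by $O(\zeta\log^2\zeta\,\log\iota)$ moves, with exponents satisfying $|k|\leq\iota$.
\end{theorem}

\begin{proof}
In each triangle where $\gamma$ cuts off all three corners, add a vertex in the central region and join it to the corners. No arc of $\gamma$ cuts off a corner at a new vertex. So the resulting extended triangulation $\U$ tracks $\gamma$. It has at most $3\zeta$ edges, its weights are at most $\iota$, and $\T$ is one of its shadows.

Apply Corollary~\ref{cor:rounds}. By Lemma~\ref{lem:short}, some shadow of $\U^\dagger$ meets $\gamma$ at most twice per edge, and so is $\gamma$--simple. Finally, a move with exponent $O(\iota)$ is a composition of $O(1)$ moves with $|k|\leq\iota$.
\end{proof}

\subsection{A lower bound}

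The coefficient of $\log\iota$ in Theorem~\ref{thm:main} cannot be lowered below the order of $\zeta/\log\zeta$.

\begin{proposition}
\label{prop:lower}
Let $S$ be the once-punctured surface of sufficiently large genus $g$. There are $\T$ and $\gamma$ with $\iota(\gamma,\T)=O(g^4)$ such that at least $g$ moves, with arbitrary exponents, are needed to make $\T$ $\gamma$--simple.
\end{proposition}

\begin{proof}
We use the annular projection distance $d_c(x,y)$ between arcs or curves that cross a curve $c$; see \cite[Section~2.4]{MM}. It satisfies the triangle inequality and the following standard estimates:
\begin{enumerate}
\item $d_c(x,y)=O(\iota(x,y)+1)$, and
\item $d_c(x,\phi(x))=|k|+O(1)$ if $\phi$ is a product of twist powers about distinct, disjoint curves, one of which is $c$ and has exponent $k$ (possibly zero).
\end{enumerate}

Choose disjoint curves $c_1,\ldots,c_g$ with connected complement and a curve $\alpha$ that meets each of them once. The union of these curves has connected complement, so it extends to a graph whose complement is a punctured disc. Expanding this to a trivalent graph and dualising gives a triangulation $\T$ that meets each of the curves at most $\zeta$ times. Let $\gamma:=\big(\prod T_{c_i}^{g^2}\big)(\alpha)$, so that $\iota(\gamma,\T)=O(g^4)$.

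Suppose that fewer than $g$ moves suffice. Then some $c=c_i$ is never used as a twisting curve. Every triangulation has edges that cross $c$, and by (1) these are $O(1)$ apart in $d_c$. Each move displaces them by $O(1)$. For a flip this follows from (1). For a twist about a curve $\delta$ that crosses $c$, it follows by comparing both triangulations with $\delta$ using (1). For any other twist it follows from (2). Using (1) at both ends of the sequence gives $d_c(\alpha,\gamma)=O(g)$. But $d_c(\alpha,\gamma)=g^2+O(1)$ by (2), a contradiction.
\end{proof}

\section{Single moves}

We now improve the constant in the one-move statement. Like the proof in \cite{Bell}, ours finds a wide band that returns close to itself. The saving comes from looking for a gap among the $\zeta$ edge weights, rather than among exponentially many blocks of strands.

\begin{theorem}
\label{thm:single}
Let $D:=\zeta(40\zeta)^\zeta$. If $\gamma$ is a curve with $\iota:=\iota(\gamma,\T)>D$ then one move, with $|k|\leq\iota$, produces a triangulation $\T'$ with $\iota(\gamma,\T')\leq(1-1/D)\iota$.
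\end{theorem}

\begin{proof}
Let $K:=40\zeta$ and $m:=\iota/D>1$. The maximal weight $E$ is at least $mK^\zeta$. The numbers $E-w(e)$ take at most $\zeta-1$ non-zero values. So for some $u=mK^j$, with $0\leq j<\zeta$, none of them lies in $(u,Ku]$. Note that $Ku\leq E$. Call an edge \emph{heavy} if its weight is at least $E-u$. All other edges have weight less than $E-Ku$.

A heavy edge is flippable, since otherwise the loop around it would have weight at least $2(E-u)>E$. If a triangle has exactly one heavy side then, by \eqref{eq:flip}, flipping that side removes at least $(K-2)u\geq m$ intersections. So assume that there is no such triangle.

From a cooriented heavy edge, cross the triangle ahead and leave by the left side if it is heavy, and otherwise by the right side. Iterating this rule we find a cycle $e_0,e_1,\ldots,e_\ell=e_0$ of $\ell\leq2\zeta$ distinct cooriented heavy edges. Number the points of $\gamma$ on each from the left. If $a$ and $b$ are the left and right sides ahead of $e_i$, then the strand numbered $x$ turns left exactly when $x\leq(w(e_i)+w(a)-w(b))/2$. This threshold is at least $E/2-u$ if $a$ is heavy and at most $E/2-19\zeta u$ if not. So every strand with
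\[ E/2-19\zeta u<x\leq E/2-u \]
continues to $e_{i+1}$, and its number changes by a constant of size at most $u$.

It follows that all strands starting on $e_0$ with numbers in $[E/2-16\zeta u,\,E/2-3\zeta u]$ follow the whole cycle. They form a band of width $W\geq12\zeta u$, which returns shifted by some $s$ with $|s|\leq2\zeta u$. We have $s\neq0$, as $\gamma$ is connected and $\iota>2\zeta$. The band stays in the left half of each $e_i$, so passages through an edge in opposite directions are disjoint.

Hence the band contains an embedded annulus of width $W-|s|$ whose core $\delta$ meets each edge at most twice. In it, $\gamma$ consists of $|s|$ parallel spirals, each making at least $k:=\lfloor (W-|s|)/|s|\rfloor\leq\iota$ full turns. Unwinding these turns removes at least $k|s|\geq W-2|s|\geq m$ intersections. So one of $T_\delta^{\pm k}(\T)$ is the required triangulation.
\end{proof}

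\section{Multiarcs and triangulations}

Finally we treat the case where $\gamma$ is a \emph{multiarc}, that is, a set of disjoint, pairwise non-isotopic, essential arcs between punctures. The extra vertices let us encode it as a multicurve.

\begin{theorem}
\label{thm:arcs}
Let $\gamma$ be a multiarc with $\iota:=\iota(\gamma,\T)\geq2$. Then $O(\zeta\log^2\zeta\,\log\iota)$ moves, with $|k|\leq\iota$, take $\T$ to a triangulation containing $\gamma$. In particular, this many moves connect any two triangulations that meet $\iota$ times.
\end{theorem}

\begin{proof}
At most $\iota$ flips always suffice \cite[Section~2.2.1]{DP}, so we may assume that $\iota\geq\zeta$. Make each triangle of $\T$ Euclidean. Draw $\gamma$ in general position using at most $\iota+2\zeta$ straight segments, where an arc isotopic to an edge is drawn as two segments beside that edge.

On each arc of $\gamma$ add two vertices, one near each puncture. These cut the arc into two \emph{ends} and a \emph{middle}. Let $\mu$ be the boundary of a thin neighbourhood of the union of the middles. Using straight edges, complete $\T$ and the ends to an extended triangulation. It has $O(\zeta)$ edges, its weights with respect to $\mu$ are $O(\iota)$, and each end has weight one. Add central vertices as in the proof of Theorem~\ref{thm:main}. The result $\U$ tracks $\mu$ and has $\T$ as a shadow.

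Apply Corollary~\ref{cor:rounds}. The ends are still edges of $\U^\dagger$. Each component of $\mu$ bounds a disc containing exactly two vertices, and by Lemma~\ref{lem:short}(1) these are joined by an edge of $\U^\dagger$ inside the disc. Such an arc is unique up to isotopy, so it is the corresponding middle. Now extend the set of ends to a rooted forest $A$ of $\U^\dagger$. Collapsing $A$ turns each middle back into its arc, so the shadow $\U^\dagger/A$ contains $\gamma$. As before, splitting each twist power into $O(1)$ moves gives $|k|\leq\iota$.
\end{proof}

\end{document}
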